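# The stability threshold of join-the-shortest-queue networks under arbitrary service disciplines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramson proved that subcritical join-the-shortest-queue (JSQ) networks are stable under every non-idling discipline, provided that the service-time law depends only on the job's class or only on the server. We remove this restriction. For service laws depending on both, we identify a max–min load $\rho^*$ that gives the threshold. If $\rho^*<1$, the network is stable under every discipline and tie-breaking rule, assuming a weakened form of Bramson's condition on the input. If $\rho^*>1$ and arrivals are Poisson, some policy makes the queues grow linearly. We also prove higher and exponential moment bounds, uniformly over disciplines, and a power-law bound on queue lengths that is uniform in the size of the network. An example shows that the condition on the input cannot be dropped.

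## 1. Model and results

### 1.1 The model

There are $N$ single-server queues and $K$ independent renewal streams of jobs. Stream $k$ has interarrival law $G_k$ on $(0,\infty)$, with finite mean $1/\alpha_k$, and its own finite set of job types $J_k$. Type $j\in J_k$ has probability $p_j>0$, arrival rate $\lambda_j=\alpha_kp_j$, and a nonempty *selection set* $A_j\subseteq[N]=\{1,\dots,N\}$. For each $n\in A_j$ it has a service law $F_{jn}$ on $(0,\infty)$, with finite mean $m_{jn}$. We write $S_{jn}$ for a variable with law $F_{jn}$. Set
$$a_n=\min\{m_{jn}:A_j\ni n\},$$
with $a_n=1$ if there is no such type.

Jobs carry independent marks $(j,(S_n)_{n\in A_j},\xi)$. Given the type $j\in J_k$, the variables $S_n\sim F_{jn}$ and $\xi\sim G_k$ are independent. The job joins a queue $n\in A_j$ with the fewest jobs, requires service $S_n$ there, and then leaves. The next job of its stream arrives $\xi$ time units later. Simultaneous events are processed one at a time in a fixed order.

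A *policy* breaks ties and divides the unit service effort of each nonempty queue among its jobs. It may use the initial state, the whole history of the network, the marks of all jobs already routed, and independent randomization. When breaking a tie for a job, it may use that job's type but not the rest of its mark. This covers FIFO, LIFO, processor sharing, shortest remaining processing time (SRPT), and the nonlocal disciplines allowed in [2].

The state $x$ records the residual interarrival times $u_k$ and, at each queue $n$, the residual service times $v_{n1},\dots,v_{nz_n}$, **listed in order of arrival**. Put
$$w_n=\sum_i v_{ni},\qquad |x|_0=\sum_n(z_n+w_n),\qquad |x|_1=|x|_0+\sum_ku_k .$$
The corresponding processes are $X(t)$, $Z_n(t)$ and $W_n(t)$. Given the history up to a fixed time, the future is again such a network under some policy. Estimates that are uniform over states and policies can therefore be applied conditionally.

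### 1.2 Previous results

A network is *class independent* if $F_{jn}$ depends only on $n$, and *station independent* if it depends only on $j$. In both cases $m_{jn}=s_j/\mu_n$ for suitable constants, and the traffic intensity is
$$\rho_0=\max_{\emptyset\ne B\subseteq[N]}\ \frac{\sum_{j:A_j\subseteq B}\lambda_js_j}{\sum_{n\in B}\mu_n}.\tag{1}$$

Foss and Chernova [7] proved stability under FIFO in these two cases when $\rho_0<1$. They also studied general service rates for two stations. Sharifnia [10] showed that JSQ can be unstable through inefficient assignment of job classes to nonidentical servers.

To my knowledge, the strongest result for general disciplines is Bramson's [2, Theorems 1.1 and 1.2]. It treats class-independent and station-independent networks with $\rho_0<1$, under the following condition.

**(B)** There is $\Gamma$ such that, for each $t$ and $n$, the probability that at most $\Gamma$ jobs with $n\in A_j$ arrive in $(0,t]$ is bounded away from zero, uniformly in the initial state.

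Bramson bounds the mean return time to a bounded set and deduces positive Harris recurrence when bounded sets are petite. He remarks that outside these two classes of networks, stability likely does not follow from subcriticality. His Theorem 1.3 gives tightness of equilibrium marginals for families of symmetric networks. The queue-length tail bound in its proof decays more slowly than $1/\log z$.

Other stability results concern networks with feedback [5] or exponential class-independent service [4]. Moment and tail bounds are available through fluid limits for head-of-the-line disciplines [6], for exponential service [9], and for the FIFO mean-field limit [3]. These results do not cover general service laws under arbitrary disciplines.

### 1.3 New results

A *routing* $q$ assigns to each type $j$ a probability vector $(q_{jn})_n$ supported on $A_j$. Define
$$\varrho_n(B,q)=\sum_{j:\,n\in A_j\subseteq B}\lambda_jq_{jn}m_{jn},\qquad 
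\rho^*=\max_{\emptyset\ne B\subseteq[N]}\ \max_q\ \min_{n\in B}\varrho_n(B,q).$$
Thus $\rho^*<1$ says that the jobs confined to a set of queues cannot saturate all those queues, however they are routed. Section 2 shows that $\rho^*=\rho_0$ whenever $m_{jn}=s_j/\mu_n$.

In general $\rho^*$ differs from the load of the best routing. Take two types, each of rate $\lambda$ and with selection set $\{1,2\}$, and let $m_{11}=m_{22}=1$ and $m_{12}=m_{21}=m>1$. The best routing has load $\lambda$, whereas $\rho^*=\lambda m$.

We replace (B) by a condition asking for occasional quiet periods.

**(Q)** For every $\ell>0$ there are $T,h>0$ with the following property. For every $n$ and every initial state, with probability at least $h$, the sum of $S_n$ over all jobs with $n\in A_j$ arriving in $(0,T]$ is at most $T-\ell$.

Condition (B) implies (Q): take $T=\ell+2\Gamma\max m_{jn}$ and apply Markov's inequality to each service time. In particular, (Q) holds for Poisson streams. It also holds for arbitrary streams if every $F_{jn}$ has $0$ in its support, so it is strictly weaker than (B).

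**Theorem 1 (stability and moments).** *Suppose $\rho^*<1$. The following statements hold for every policy and initial state $x$, with constants that depend on neither.*

*(a) For every $\varepsilon>0$ there is $R$ such that*
$$\limsup_{t\to\infty}\frac1t\int_0^tP_x\big(\max_nZ_n(s)\ge R\big)\,ds\le\varepsilon .$$

*Now assume (Q). Fix $\iota\in\{0,1\}$ and write $|x|=|x|_\iota$. The "input variables" are the service times and, if $\iota=1$, also the interarrival times. There is $M$ such that the following hold, with $\tau=\inf\{t\ge1:|X(t)|\le M\}$.*

*(b) If $r\ge1$ and the input variables have finite $r$th moments, then*
$$E_x\tau^r\le C(1+|x|)^r,\qquad \limsup_{t\to\infty}\frac1t\int_0^tE_x|X(s)|^{r-1}ds\le C.$$

*(c) If the input variables have a finite exponential moment, then for some $\gamma>0$,*
$$E_xe^{\gamma\tau}\le Ce^{C|x|},\qquad \limsup_{t\to\infty}E_xe^{\gamma|X(t)|}\le C.$$

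Bramson's norm $\|x\|$ has the same bounded sets as $|x|_1$, and $|x|_1\le C(1+\|x\|)$. His Theorem 1.1 therefore follows from (b) with $r=\iota=1$, restricted to his two classes of networks.

**Corollary.** *Assume $\rho^*<1$ and (Q). Suppose the policy yields a Markov process as in [2, Section 2] and the sets $\{|x|_1\le M\}$ are petite. Then the process is positive Harris recurrent.*

*If the service times have finite $r$th moments, the equilibrium queue lengths and workloads have finite moments of order $r-1$. If the service times have an exponential moment, so do the equilibrium queue lengths and workloads. Conversely, if all $F_{jn}$ equal $F$ and $r>1$, the total equilibrium workload has a finite moment of order $r-1$ only if $F$ has a finite $r$th moment.*

The threshold in Theorem 1 is exact for every choice of selection sets and service laws.

**Theorem 2 (instability).** *Suppose $\rho^*>1$ and the streams are Poisson. There are a policy and a nonempty $B\subseteq[N]$ such that, from every initial state,*
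$$P_x\Big(\liminf_{t\to\infty}\ t^{-1}\min_{n\in B}Z_n(t)>0\Big)>0 .$$
*The policy keeps efforts constant between arrivals and departures. It is time-homogeneous and Markov once one bit per job is added to the state.*

For $c\in[0,\infty)^N$ put $b_j(c)=\max_{n\in A_j}c_nm_{jn}$. Call $(c,\rho)$ *admissible* if
$$\sum_{j:A_j\subseteq B}\lambda_jb_j(c)\le\rho\sum_{n\in B}c_n\qquad\text{for all }B\subseteq[N].\tag{2}$$
By Lemma 1 below, every $\rho>\rho^*$ is admissible with some strictly positive $c$.

**Theorem 3 (a bound uniform in the network size).** *Let $(c,\rho)$ be admissible, with $c>0$ and $\rho<1$, and write $b_j=b_j(c)$. Suppose $\kappa,\Lambda,L,D>0$ and $\beta>\rho$ satisfy*
$$E\big[S_{jn}(1\vee S_{jn}/a_n)^\kappa\big]\le\Lambda m_{jn},\qquad 
\int\min(\alpha_ky,L)\,G_k(dy)\ge\beta,\qquad
\sum_{j':A_{j'}\ni n}p_{j'}b_{j'}\le Db_j$$
*for all $k$, $j$ and $n\in A_j$. Choose $0<\theta\le\min(1,\kappa/2)$ so small that*
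$$\hat\rho:=\rho\,\frac{\Lambda^{2\theta/\kappa}+2\theta}{\beta-LD\theta}\in(0,1).$$
*Then, for every policy and initial state,*
$$\limsup_{t\to\infty}\frac1t\int_0^t\frac{\sum_nc_nE_xZ_n(s)^\theta}{\sum_nc_n}\,ds\le\frac{\hat\rho}{1-\hat\rho}.$$
*The same bound holds for any stationary distribution.*

Neither symmetry nor (Q) is assumed here. With one stream and a common service law, one can take $c_n=1$ and $D=1$. For symmetric power-of-$d$ systems whose service law has a finite moment of some order above one, we obtain $P(Z_n\ge z)\le Cz^{-\theta}$ in equilibrium, uniformly in $N$, $d$ and the discipline.

**Theorem 4.** *There is a class-independent network with $N=2$ and $\rho^*<1$, together with a policy and an initial state, for which $W_1(t)\to\infty$ almost surely. Condition (Q) cannot be omitted from Theorem 1(b), nor (B) from [2, Theorem 1.1].*

We do not treat the boundary case $\rho^*=1$ or determine the stability region of a single fixed policy such as FIFO. The exponent in Theorem 3 is not claimed to be optimal.

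Several ideas are adapted from [2]: weighting work by a slowly increasing function of queue length, correcting for residual interarrival times, using widely separated size thresholds, and using the discipline to steer arrivals. The main new ingredients are the duality in Lemma 1, the rank-dependent potential in Lemma 3, and the policy of Section 6.

## 2. Server weights

**Lemma 1.** $\rho^*=\inf\{\rho:(c,\rho)\text{ is admissible for some }c>0\}$.

*Proof.* If $(c,\rho)$ is admissible and $c>0$, then for every $B$ and $q$,
$$\sum_{n\in B}c_n\varrho_n(B,q)\le\sum_{j:A_j\subseteq B}\lambda_jb_j(c)\le\rho\sum_{n\in B}c_n.$$
Hence $\rho^*\le\rho$.

Conversely, fix $\rho>\rho^*$ and use induction on $N$. Consider the bilinear function $\sum_nc_n\varrho_n([N],q)$, where $c$ ranges over probability vectors and $q$ over routings. By the minimax theorem it has a saddle point $(c,q)$, with $c$ minimizing and $q$ maximizing. Its value is
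$$v=\max_{q'}\min_n\varrho_n([N],q')\le\rho^*.$$
Optimality of $c$ gives $\varrho_n([N],q)=v$ whenever $c_n>0$. Optimality of $q$ gives $\sum_{n\in A_j}q_{jn}c_nm_{jn}=b_j(c)$ for every $j$. Therefore, for every $B$,
$$\sum_{j:A_j\subseteq B}\lambda_jb_j(c)=\sum_{n\in B}c_n\varrho_n(B,q)\le\sum_{n\in B}c_n\varrho_n([N],q)=v\sum_{n\in B}c_n.\tag{3}$$

If $c>0$ we are done; this covers $N=1$. Otherwise let $B_0=\{n:c_n=0\}$, a proper subset of $[N]$. The subnetwork with queues $B_0$ and the types with $A_j\subseteq B_0$ has max–min load at most $\rho^*$. By induction it has positive weights $c'$ admissible with $\rho$. Extend $c'$ by zero and consider $c+\eta c'$ for $\eta>0$.

For $B\subseteq B_0$, this vector satisfies (2) by homogeneity. For $B\not\subseteq B_0$, (3) shows that (2) is strict at $\eta=0$, so it persists for small $\eta$. Thus $(c+\eta c',\rho)$ is admissible for small $\eta>0$. ∎

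If $m_{jn}=s_j/\mu_n$, then $(\mu,\rho_0)$ is admissible, so $\rho^*\le\rho_0$. By max-flow min-cut, some routing $q$ has $\varrho_n([N],q)\le\rho_0$ for all $n$. On a set $B$ attaining the maximum in (1), the numbers $\varrho_n(B,q)\le\rho_0$ have $\mu$-weighted average $\rho_0$. They therefore all equal $\rho_0$, and so $\rho^*=\rho_0$.

We will use admissibility in the form
$$\sum_j\lambda_jb_j(c)\min_{n\in A_j}f_n\le\rho\sum_nc_nf_n,\qquad f\in[0,\infty)^N.\tag{4}$$
To obtain it, apply (2) to $B=\{n:f_n>s\}$ and integrate over $s>0$.

## 3. Two inequalities valid for every policy

Write $\sum_{\rm arr}$ for a sum over arrivals in $(0,t]$, and $\sum_{{\rm arr},k}$ for its restriction to stream $k$. In these sums, $Z^-$ and $Z^+$ are the queue-length vectors just before and after the arrival. The number $\nu(t)$ of arrivals in $(0,t]$ has moments of all orders.

**Lemma 2.** *Suppose $\int\min(\alpha_ky,L)\,G_k(dy)\ge\beta$. Let $g:\{0,1,\dots\}^N\to[0,\infty)$ be nondecreasing, with at most polynomial growth. Then*
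$$\beta\,E_x\sum_{{\rm arr},k}g(Z^-)\le\alpha_kE_x\int_0^tg(Z(s))\,ds+Lg(Z(0))+L\,E_x\sum_{\rm arr}\big(g(Z^+)-g(Z^-)\big).$$

*Proof.* Follow the nonnegative process $(L-\alpha_ku_k(s))^+g(Z(s))$, which starts at a value at most $Lg(Z(0))$. Between events it grows at rate at most $\alpha_kg(Z)$, and it does not increase at departures. At an arrival from another stream it increases by at most $L(g(Z^+)-g(Z^-))$. At an arrival from stream $k$ its change is at most
$$L\big(g(Z^+)-g(Z^-)\big)-\min(\alpha_k\xi,L)\,g(Z^-).$$
The new interarrival time $\xi$ is independent of the preceding history. Sum the changes and take expectations. ∎

Taking $g=1$ gives a constant $\bar\nu$, independent of $x$, such that
$$E_x\nu(t)\le\bar\nu(1+t).\tag{5}$$

Let $c>0$, and let $\phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\phi(0)=0$. Define
$$V_\phi(x)=\sum_nc_n\sum_{i=1}^{z_n}\int_0^{v_{ni}}\phi\Big(z_n\vee\frac{i\,y^2}{a_n^2}\Big)\,dy .$$

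**Lemma 3.** *On every sample path,*
$$V_\phi(X(t))+\int_0^t\sum_nc_n\phi(Z_n(s))\,ds\le V_\phi(x)+\sum_{\rm arr}\mathcal J,$$
*where, for a job of size $S$ that joins queue $n$ and finds $z$ jobs there,*
$$\mathcal J=c_n\int_0^S\phi\big((z+1)(1\vee y^2/a_n^2)\big)\,dy+2c_na_n\sqrt{z(z+1)}\,\big(\phi(z+1)-\phi(z)\big).\tag{6}$$

*Proof.* Every integrand at queue $n$ is at least $\phi(z_n)$, and the efforts at a nonempty queue sum to one. So between events $V_\phi$ decreases at rate at least $\sum_nc_n\phi(z_n)$. A departure can only lower the queue length and the ranks $i$, so it does not increase $V_\phi$.

An arriving job has rank $z+1$ and contributes the first term of (6). For an existing job of rank $i\le z$, the integrand changes only where $y<a_n\sqrt{(z+1)/i}$. There it increases by at most $\phi(z+1)-\phi(z)$. Since $\sum_{i\le z}i^{-1/2}\le2\sqrt z$, the existing jobs contribute at most the second term. ∎

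We will also use the inequality between the geometric and logarithmic means:
$$\sqrt{z(z+1)}\,\log(1+1/z)\le1,\qquad z>0.\tag{7}$$

## 4. Queue lengths

Suppose $\rho^*<1$. Fix $\rho^*<\rho<\beta<1$ and an admissible pair $(c,\rho)$ with $c>0$, and write $b_j=b_j(c)$. Choose $L$ so that Lemma 2 applies to every stream. Scale $c$ so that $(1-\rho/\beta)\min_nc_n=1$; in particular, $c_n\ge1$.

**Proposition 1.** *For every $\varepsilon>0$ there are an integer $R\ge2$ and a constant $C$ such that, for all $x$, $t$ and policies,*
$$E_x\sum_nc_nW_n(t)+\int_0^tP_x\big(\max_nZ_n(s)\ge R\big)\,ds\le\sum_nc_nw_n+\varepsilon t+C.\tag{8}$$

*Proof.* Take $\phi(z)=\min\{1,\log^+z/\log R\}$. Then $\phi(yy')\le\phi(y)+\phi(y')$. For integers $z\ge0$, both $\phi(z+1)-\phi(z)$ and $\sqrt{z(z+1)}(\phi(z+1)-\phi(z))$ are at most $1/\log R$, by (7).

Condition on the history before an arrival, its type $j$, and the queue $n$ that it joins. Its service time then has law $F_{jn}$. Since $a_n\le m_{jn}$, the conditional mean of $\mathcal J$ is at most $b_j\phi(z)+\varepsilon_R$, where
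$$\varepsilon_R=\max_{j,\,n\in A_j}c_n\Big(\frac{3m_{jn}}{\log R}+E\int_0^{S_{jn}}\phi(y^2/a_n^2)\,dy\Big).$$
By dominated convergence, $\varepsilon_R\to0$ as $R\to\infty$.

The JSQ rule gives $\phi(z)=\min_{n\in A_j}\phi(Z_n^-)$. Set
$$g_k(z_1,\dots,z_N)=\sum_{j\in J_k}p_jb_j\min_{n\in A_j}\phi(z_n).$$
The type of an arrival is independent of the preceding history, so
$$E_x\sum_{\rm arr}\mathcal J\le\sum_kE_x\sum_{{\rm arr},k}g_k(Z^-)+\varepsilon_RE_x\nu(t).$$

Each $g_k$ is at most $\bar b=\max_jb_j$ and increases by at most $\bar b/\log R$ at an arrival. Lemma 2 and (4) yield
$$E_x\sum_{\rm arr}\mathcal J\le\frac\rho\beta E_x\int_0^t\sum_nc_n\phi(Z_n(s))\,ds+\frac{LK\bar b}\beta+\Big(\varepsilon_R+\frac{LK\bar b}{\beta\log R}\Big)E_x\nu(t).$$
Insert this into Lemma 3. By (5) and the scaling of $c$, for large $R$ we obtain
$$E_xV_\phi(X(t))+E_x\int_0^t\sum_n\phi(Z_n(s))\,ds\le V_\phi(x)+\varepsilon t+C.$$

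The integrands in $V_\phi$ lie in $[0,1]$ and equal one if $z_n\ge R$ or $y\ge a_n\sqrt R$. Hence, for every state,
$$0\le\sum_nc_nw_n-V_\phi(x)\le R^{3/2}\sum_nc_na_n .$$
Since $\phi(z)=1$ for $z\ge R$, (8) follows. ∎

**Theorem 1(a)** follows on dividing (8) by $t$.

**Proof of Theorem 3.** Use the constants of that theorem and take $\phi(z)=z^\theta$. For $z\ge1$,
$$(z+1)^\theta-z^\theta\le\theta(z+1)^\theta\log(1+1/z).$$
By (7), the second term of (6) is at most $2\theta b_j(z+1)^\theta$. Jensen's inequality for the size-biased law of $S_{jn}$ gives
$$E\big[S_{jn}(1\vee S_{jn}/a_n)^{2\theta}\big]\le\Lambda^{2\theta/\kappa}m_{jn}.$$
Define the finite quantities
$$\Phi(t)=E_x\int_0^t\sum_nc_nZ_n(s)^\theta ds,\qquad I(t)=E_x\sum_{\rm arr}b_j(z+1)^\theta,$$
where $j$ is the type of the arrival and $z$ is the length of the queue it joins. Lemma 3 gives
$$\Phi(t)\le V_\phi(x)+(\Lambda^{2\theta/\kappa}+2\theta)I(t).$$

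By the JSQ rule, $I(t)=\sum_kE_x\sum_{{\rm arr},k}g_k(Z^-)$, where now
$$g_k=\sum_{j\in J_k}p_jb_j\min_{n\in A_j}(z_n+1)^\theta.$$
When a type-$j$ job joins queue $n$ and finds $z$ jobs, $\sum_kg_k$ increases by at most
$$\sum_{j':A_{j'}\ni n}p_{j'}b_{j'}\big((z+2)^\theta-(z+1)^\theta\big)\le D\theta\,b_j(z+1)^\theta .$$
Lemma 2, (4) and the inequality $(z+1)^\theta\le z^\theta+1$ now give
$$(\beta-LD\theta)I(t)\le\rho\Big(\Phi(t)+t\sum_nc_n\Big)+L\sum_kg_k(Z(0)).$$
Thus $(1-\hat\rho)\Phi(t)\le\hat\rho\,t\sum_nc_n+C(x)$, which proves the bound.

Such bounds pass to any stationary distribution $\pi$. Indeed, for $f\ge0$ and $a<\infty$,
$$E_\pi(f\wedge a)=\int\pi(dx)\,\frac1t\int_0^tE_x\big[f(X(s))\wedge a\big]\,ds.\tag{9}$$
Apply the reverse Fatou lemma as $t\to\infty$, and then let $a\to\infty$. ∎

## 5. Workloads and return times

Assume $\rho^*<1$ and (Q). Keep the weights of Proposition 1, and write $|x|=|x|_\iota$. We must now control short queues that contain very large jobs.

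### 5.1 Time spent outside a bounded set

Take $R$ from Proposition 1 with $\varepsilon=1/12$. Let $\zeta(\ell)=\max_{j,n}E(S_{jn}-\ell)^+$, which tends to zero as $\ell\to\infty$.

Set $\ell_1=1$. For $i=1,\dots,R$ in turn, let $T_i,h_i$ be given by (Q) for $\ell=R\ell_i+1$. Then choose $\ell_{i+1}\ge\ell_i+1$ so large that
$$\frac{T_i}{h_i}\,\bar\nu\,\zeta(\ell_{i+1}-1)\le\frac1{12R}.\tag{10}$$

Let $\mathcal B_i$ be the set of states in which some queue has all three of the following properties:

- it holds fewer than $R$ jobs;
- none of its jobs has residual in $(\ell_i,\ell_{i+1}]$;
- at least one of its jobs has residual greater than $\ell_{i+1}$.

Let $\Theta_i(t)$ be the total service given by time $t$ to jobs whose residual, at the moment of service, exceeds $\ell_{i+1}-1$. We claim that
$$E_x[\Theta_i(s+T_i)-\Theta_i(s)]\ge h_iP_x(X(s)\in\mathcal B_i).\tag{11}$$

Suppose $X(s)\in\mathcal B_i$, and pick a queue with the three properties. Call its jobs with residual above $\ell_{i+1}$ at time $s$ *large*. By (Q), with conditional probability at least $h_i$, all other work present at or joining this queue during $[s,s+T_i]$ totals at most
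$$R\ell_i+(T_i-R\ell_i-1)=T_i-1.$$
On this event the large jobs receive at least one unit of service in total. Otherwise the queue would be nonempty throughout, and the other jobs would receive more than $T_i-1$ units. The first unit of service received by the large jobs counts towards $\Theta_i$. This proves (11).

Integrate (11) over $0\le s\le t-T_i$. Since $\Theta_i$ is nondecreasing,
$$\int_0^tP_x(X(s)\in\mathcal B_i)\,ds\le T_i+\frac{T_i}{h_i}E_x\Theta_i(t).$$
This bound is trivial for $t<T_i$.

Put $U_i(x)=\sum_{n,l}(v_{nl}-\ell_{i+1}+1)^+$. Service reduces $U_i$ by exactly $\Theta_i$, so by (5),
$$E_xU_i(X(t))+E_x\Theta_i(t)\le U_i(x)+\bar\nu\,\zeta(\ell_{i+1}-1)(1+t).$$
Together with (10), the last two inequalities give
$$\frac{T_i}{h_i}E_xU_i(X(t))+\int_0^tP_x(X(s)\in\mathcal B_i)\,ds\le\frac{T_i}{h_i}U_i(x)+\frac t{12R}+C.\tag{12}$$

Next choose $\ell_0>0$ with $\bar\nu\max_k\int(y-\ell_0)^+G_k(dy)\le1/12$, and put $U_0(x)=\sum_k(u_k-\ell_0)^+$. This function decreases at rate at least one while some $u_k$ exceeds $\ell_0$. Hence
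$$E_xU_0(X(t))+\int_0^tP_x\big(\max_ku_k(s)>\ell_0\big)\,ds\le U_0(x)+\frac{1+t}{12}.\tag{13}$$

Suppose a queue holds fewer than $R$ jobs, one of which has residual above $\ell_{R+1}$. One of the $R$ intervals $(\ell_i,\ell_{i+1}]$ then contains none of its residuals, so the state lies in some $\mathcal B_i$. Set
$$M_0=NR(1+\ell_{R+1})+K\ell_0.$$
If $|x|>M_0$, then $\max_nz_n\ge R$, or $x\in\bigcup_i\mathcal B_i$, or $\iota=1$ and $\max_ku_k>\ell_0$.

Define
$$V(x)=\sum_nc_nw_n+\sum_{i=1}^R\frac{T_i}{h_i}U_i(x)+\iota U_0(x).$$
Adding (8), the $R$ inequalities (12), and $\iota$ times (13), we obtain a constant $C_0\ge0$ such that
$$E_xV(X(t))+\int_0^tP_x(|X(s)|>M_0)\,ds\le V(x)+\frac t4+C_0\tag{14}$$
for all $x$, $t$ and policies.

### 5.2 A drift inequality

Set
$$\eta=\frac1{4\bar\nu},\qquad T=2C_0+3,\qquad M=2M_0+(N+K)T+\frac T\eta,\qquad \hat V(x)=V(x)+\eta\sum_nz_n .$$
The ratio of $1+\hat V(x)$ to $1+|x|$ is bounded above and below by positive constants.

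Let $\mathcal H$ be the event that $|X(s)|\le M_0$ on a subset of $[0,T]$ of positive measure. Workloads and residual interarrival times decrease at rate at most one. So if $\mathcal H$ occurs, then
$$\sum_nw_n+\iota\sum_ku_k\le M_0+(N+K)T.$$
If also $|x|>M$, it follows that $\sum_nz_n\ge M_0+T/\eta$, whereas $\sum_nZ_n(T)\le M_0+\nu(T)$. In every case, therefore,
$$\hat V(X(T))\le\hat V(x)+\Delta,\qquad \Delta:=V(X(T))-V(x)+\eta\nu(T)-T\mathbf 1_{\mathcal H}\mathbf 1_{\{|x|>M\}}.\tag{15}$$
At $t=T$, the integral in (14) is at least $TP_x(\mathcal H^c)$. Using (5), we get
$$E_x\Delta\le-T+\frac T4+C_0+\frac{1+T}4\le-1\qquad\text{if }|x|>M.\tag{16}$$

We also need to bound $|\Delta|$. Let $\nu_k^*$ be the least $i$ for which the $\xi$-coordinates of the first $i$ marks of stream $k$ sum to more than $T$. It has an exponentially decaying tail, and at most $\nu_k^*$ jobs of stream $k$ arrive in $(0,T]$. Let $\Xi$ be the sum of $1+\sum_nS_n+\iota\xi$ over the first $\nu_k^*$ marks of each stream $k$. The law of $\Xi$ depends on neither $x$ nor the policy.

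The function $V$ decreases at a bounded rate and jumps only at arrivals. Hence
$$|\Delta|\le C(1+\Xi),\qquad \sup_{s\le T}|X(s)|\le|x|+\Xi.\tag{17}$$

The event $\{\nu_k^*\ge i\}$ is independent of the $i$th mark of stream $k$. Under the hypothesis of (b), Minkowski's inequality therefore gives
$$\|\Xi\|_r\le C\sum_{k,i}P(\nu_k^*\ge i)^{1/r}<\infty.$$
Under the hypothesis of (c), $\Xi$ has an exponential moment. To see this, let $\Xi_k$ be the contribution of stream $k$ and $\omega$ its first summand. By Cauchy–Schwarz,
$$Ee^{\gamma\Xi_k}\le\sum_i(Ee^{2\gamma\omega})^{i/2}P(\nu_k^*=i)^{1/2},$$
which is finite for small $\gamma>0$.

### 5.3 Proof of Theorem 1(b) and (c)

The passage from (15)–(17) to moments follows standard lines; compare [1, 8].

For (b), consider the remainder
$$y^{1-r}\big(((y+d)^+)^r-y^r\big)-rd.$$
For $y\ge1$ its absolute value is at most $C(1+|d|)^r$. It tends to zero as $y\to\infty$, uniformly for bounded $d$. By (16), (17) and dominated convergence, there is $y_0\ge1$ such that, for every policy,
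$$E_x\big((y+\Delta+\tfrac12)^+\big)^r\le y^r-\tfrac14y^{r-1}\qquad\text{if }y\ge y_0,\ |x|>M.\tag{18}$$

Let $Y_i=y_0+\hat V(X(iT))$ and $\sigma=\min\{i\ge1:|X(iT)|\le M\}$, so that $\tau\le T\sigma$. Apply (15) and (18) conditionally at time $iT$, with $y=Y_i+i/2$. This shows that $(Y_i+i/2)^r$, $i\ge1$, stopped at $\sigma$, is a supermartingale. Hence
$$E_x(\sigma/2)^r\le E_x(Y_1+\tfrac12)^r\le C(1+|x|)^r,$$
which is the first bound in (b).

Using (18) when $|X(iT)|>M$, and (17) otherwise, we also have
$$E_xY_{i+1}^r\le E_xY_i^r-\tfrac14E_xY_i^{r-1}+C.$$
Summing gives $\limsup_m m^{-1}\sum_{i<m}E_xY_i^{r-1}\le4C$. The second inequality in (17) extends this to continuous time and completes (b).

For (c), (16) and (17) show that, for small $\gamma>0$ and $|x|>M$,
$$E_xe^{\gamma\Delta}\le1-\gamma+C\gamma^2\le e^{-\gamma/2}.$$
With $Y_i=\hat V(X(iT))$, the sequence $e^{\gamma(Y_i+i/2)}$, $i\ge1$, stopped at $\sigma$, is therefore a supermartingale. This gives $E_xe^{\gamma\sigma/2}\le Ce^{C|x|}$. Moreover,
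$$E_xe^{\gamma Y_{i+1}}\le e^{-\gamma/2}E_xe^{\gamma Y_i}+C.$$
Both bounds in (c) follow from these inequalities and (17), after decreasing $\gamma$. ∎

### 5.4 Proof of the Corollary

We use the Meyn–Tweedie criterion, stated as Theorem 2.1 in [2]. The process is positive Harris recurrent if some closed petite set is hit almost surely from every state, and its mean hitting time after time $1$ is bounded over starting points in that set. Theorem 1(b), with $r=\iota=1$, verifies this for $\{|x|_1\le M\}$.

The equilibrium moment bounds follow from Theorem 1 with $\iota=0$ and from (9).

For the converse, let $S^{(1)},S^{(2)},\dots$ be the service times of successive arrivals, which are i.i.d. with law $F$. Let $e_{ni}$ denote the service efforts. Then $\sum_ie_{ni}v_{ni}^{r-1}\le w_n^{r-1}$. A job of size $S$ that is served in full contributes $S^r/r$ to the time integral of the left side. Thus, for every $a>0$,
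$$\frac1t\int_0^t\sum_nW_n(s)^{r-1}ds\ge\frac1{rt}\Big(\sum_{i\le\nu(t)}(S^{(i)}\wedge a)^r-a^r\sum_nZ_n(t)\Big).$$
In equilibrium the left side is nonnegative and has mean $E_\pi\sum_nw_n^{r-1}$. The right side converges in probability to $r^{-1}(\sum_k\alpha_k)E(S^{(1)}\wedge a)^r$. Letting $a\to\infty$ gives
$$E_\pi\sum_nw_n^{r-1}\ge\frac1r\Big(\sum_k\alpha_k\Big)\int y^rF(dy).\qquad∎$$

## 6. Proof of Theorem 2

Choose $B$ and $q$ with $\varrho_n(B,q)>1$ for all $n\in B$. By dominated convergence,
$$\delta^{-1}E\big[1-e^{-\delta(S_{jn}-\delta)^+}\big]\to m_{jn}\qquad\text{as }\delta\downarrow0.$$
We can therefore fix $\delta\in(0,1)$ such that $P(S_{jn}>\delta)>0$ for all $j$ and $n\in A_j$, and
$$(1-\delta)\sum_{j:\,n\in A_j\subseteq B}\lambda_jq_{jn}\,E\big[1-e^{-\delta(S_{jn}-\delta)^+}\big]\ge\delta\qquad\text{for all }n\in B.\tag{19}$$

### The policy

Each job with $A_j\subseteq B$ draws a *preferred* queue from $(q_{jn})_n$. Independently, it is declared *active* with probability $1-\delta$. All remaining jobs are *passive*. A job joins its preferred queue if it has one and that queue is among the shortest in $A_j$. Otherwise it joins the shortest queue in $A_j$ of lowest index. Queues outside $B$ use FIFO.

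Let $H=\min_{n\in B}Z_n$. At each queue of $B$, exactly $H$ jobs are labelled *core* and the rest *surplus*. Initially the oldest $H$ jobs are core. The following rules apply within $B$.

1. A queue with surplus jobs serves its oldest surplus job. A queue without surplus jobs serves its core jobs with efforts proportional to their residuals.
2. An arriving job is labelled surplus. If it is active and larger than the smallest core residual at its queue, the two jobs exchange labels.
3. If every queue of $B$ then has a surplus job, the oldest surplus job at each queue becomes core. This happens exactly when $H$ increases by one.
4. If a queue of $B$ empties, all jobs in $B$ are relabelled surplus.

Proportional service keeps efforts constant between events and completes no job until the whole queue empties. So $H$ is nondecreasing until some queue of $B$ empties.

The policy ignores future arrival times. We therefore use the filtration that does not reveal them, in which each stream is Poisson after its first arrival.

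### Starting the growth

From any initial state, with positive probability the network is empty at some time after every stream has had an arrival. Fix an integer $H_0\ge1$. With positive probability, the only arrivals in the next $\delta/2$ time units form $H_0$ successive rounds. Each round consists of one passive job preferring each $n\in B$, and all their service times exceed $\delta$.

No job departs during this period, and each job joins its preferred queue. At its end $H=H_0$, and every core job has residual at least $\delta/2$.

Restart time at this point. Let $\sigma$ be the first time a queue of $B$ empties. It suffices to prove that $P(\sigma=\infty)>0$ for large $H_0$, and that $H$ grows linearly on $\{\sigma=\infty\}$.

### The level $H$ rises at a positive rate

We claim that there is $p>0$, independent of $H_0$, such that
$$P\big(H(s+\delta)>H(s)\text{ or }\sigma\le s+\delta\ \big|\ \mathcal F_s\big)\ge p\qquad\text{for all }s.\tag{20}$$

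Let $d_n$ be the total surplus work at $n\in B$ at time $s$. Divide $(s,s+\delta]$ into $|B|+1$ equal subintervals. One of them, say $(s_1,s_2]$, contains none of the times $s+d_n$.

Consider the event that the only arrivals in $(s,s+\delta]$ are $|B|$ passive jobs in $(s_1,s_2]$, one preferring each $n\in B$, with all service times greater than $\delta$. Its conditional probability is a constant $p>0$. Suppose that it occurs, that $\sigma>s+\delta$, and that $H$ does not increase. For each $n\in B$ there are two cases.

- If $s+d_n>s_2$, queue $n$ still has surplus work at time $s_2$.
- If $s+d_n\le s_1$, queue $n$ has length $H$ at time $s_1$. The job preferring $n$ joins it unless another of the new jobs has already done so. Either way, queue $n$ receives a surplus job larger than $\delta$, which is still present at time $s_2$.

So every queue of $B$ has more than $H(s)$ jobs at time $s_2$, a contradiction. This proves (20).

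Let $\chi_i$ be the indicator of the event in (20) at $s=i\delta$. On $\{\sigma>m\delta\}$ we have $H(m\delta)\ge H_0+\sum_{i<m}\chi_i$. The strong law for bounded martingale differences gives
$$\liminf_{t\to\infty}H(t)/t\ge p/\delta\qquad\text{a.s. on }\{\sigma=\infty\}.\tag{21}$$
Successive conditioning also gives
$$E\int_0^\sigma e^{-\delta^2H(s)}ds\le\delta e^{-\delta^2H_0}\sum_{m\ge0}\big(1-p+pe^{-\delta^2}\big)^m=C_1e^{-\delta^2H_0},\tag{22}$$
with $C_1$ independent of $H_0$.

### The cores survive

Let $Y_n$ be the total core work at $n\in B$, with the convention $Y_n(\sigma)=Y_n(\sigma-)$. Up to time $\sigma$, all jumps of $Y_n$ are upward. It decreases only when $Z_n=H$, and then at rate one.

When $Z_n=H$, every job preferring $n$ joins $n$, because its selection set lies in $B$. If also $Y_n\le\delta H$, the smallest core residual at $n$ is at most $\delta$. An active job of size $S$ preferring $n$ then increases $Y_n$ by at least $(S-\delta)^+$. Such jobs of type $j$ arrive at rate $(1-\delta)\lambda_jq_{jn}$.

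By (19), the drift of $e^{-\delta Y_n}$ is therefore nonpositive whenever $Y_n\le\delta H$. When $Y_n>\delta H$, the drift is at most $\delta e^{-\delta Y_n}\le\delta e^{-\delta^2H}$. The compensation formula and (22) give
$$Ee^{-\delta Y_n(t\wedge\sigma)}\le e^{-\delta^2H_0/2}+\delta C_1e^{-\delta^2H_0}.$$

On $\{\sigma\le t\}$, some $Y_n(\sigma)$ equals zero. Summing over $n\in B$ and letting $t\to\infty$, we obtain
$$P(\sigma<\infty)\le|B|\big(e^{-\delta^2H_0/2}+\delta C_1e^{-\delta^2H_0}\big).$$
This is less than one for large $H_0$. Together with (21), it proves Theorem 2. ∎

## 7. Proof of Theorem 4

Take one stream with interarrival time $1$ and selection set $\{1,2\}$. At queue 1 the service time is $5$ plus an exponential variable of mean $1$. At queue 2 it equals $11/10$. By (1),
$$\rho^*=(1/6+10/11)^{-1}=66/71<1.$$

Queue 1 uses SRPT, serving one job of smallest residual. Queue 2 serves its jobs with efforts proportional to their residuals, so it releases no job until it empties. Ties are broken in any way. Both disciplines are allowed in [2]. Start with two jobs at queue 1, of residuals $5$ and $v>5$, with queue 2 empty, and with the first arrival at time $1$.

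At queue 1, a job with residual below $5$ is never preempted. Hence at time $0$, and immediately after each departure, all jobs there have residual at least $5$. The next departure is then at least $5$ time units away.

Suppose $Z_1=2$ at such a time. At least four jobs arrive strictly before the next departure from queue 1. If the first three all join queue 2, that queue stays nonempty until the fourth arrives, because $11/10>1$. The fourth job then sees $Z_2\ge3$ and joins queue 1. In every case $Z_1\ge3$ before the next departure. By induction, $Z_1(t)\ge2$ for all $t$.

Under SRPT, the largest residual at queue 1 therefore never decreases. Since queue 1 never empties, infinitely many jobs join it. Their service times are i.i.d. and unbounded, so $W_1(t)\to\infty$ almost surely.

Moreover, $W_1(t)\ge v$ for all $t$. Given any bounded set of states, the process never enters it when $v$ is large enough. The return-time bounds of Theorem 1(b) and of [2, Theorem 1.1] thus fail for this network. ∎
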